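\documentclass[aps,prd,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PL}{P^{\mathrm{LBL}}}
\newcommand{\PS}[1]{\langle P^{\mathrm{SBL}}_{#1}\rangle}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{CP Conservation and Long-Baseline Experiments\\ with Any Number of Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider schemes with any number of neutrinos, whose masses form groups of close values, propagating in matter with an arbitrary density profile.
We show that CP conservation confines a long-baseline oscillation probability to an interval around the corresponding average short-baseline probability.
The width of this interval is of second order in the phase developed inside the groups, whereas CP violation acts at first order.
We give its limits to all orders and we prove that they are optimal.
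A measurement outside the interval, with neutrinos or antineutrinos alone, cannot be explained by sterile neutrinos or by matter effects without CP violation.
We also derive the necessary and sufficient condition for the compatibility with CP conservation of measurements at different oscillation maxima.
Three-neutrino oscillations in vacuum violate it for both signs of maximal CP violation.
\end{abstract}
\maketitle

\section{Introduction}
\label{Introduction}

Neutrino oscillation experiments have established two scales of mass-squared differences,
$\Delta m^2_{\mathrm{sun}}\simeq7.5\times10^{-5}\,\mathrm{eV}^2$ and
$\Delta m^2_{\mathrm{atm}}\simeq2.5\times10^{-3}\,\mathrm{eV}^2$ \cite{NuFit}.
It is not known if there are further light neutrinos, nor if CP is violated in the lepton sector.
Leaving the number $N$ of massive neutrinos free, the flavor fields are given by
\begin{equation}
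\nu_{\alpha L}=\sum_{k=1}^{N}U_{\alpha k}\,\nu_{kL}
\qquad(\alpha=e,\mu,\tau,s_1,\ldots,s_{N-3})\,,
\end{equation}
with a unitary matrix $U$.
It is desirable to have a criterion for CP violation that depends neither on $N$ nor on a model of the matter crossed by the beam.

Giunti \cite{Giunti} proposed to compare a long-baseline (LBL) appearance probability with the average short-baseline (SBL) probability in the same channel.
He showed that, for two pairs of close masses (2+2 schemes) and in vacuum, their difference can change sign as a function of $L/E$ only if CP is violated.
The 2+2 schemes have since been excluded \cite{MSTV}, and we will see that this criterion fails with three light neutrinos.
CP-odd terms that are linear in a small oscillation phase are also known for non-unitary mixing \cite{FGLY}, for 3+1 mixing \cite{KP} and for sub-GeV atmospheric neutrinos \cite{subGeV}.

The closest modern test with a single beam polarity is that of Schwetz and Segarra \cite{SS1,SS2}, developed further in Ref.~\cite{CPSS}.
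It searches for terms odd in $L$ by comparing several baselines at the same energy.
It allows arbitrary non-unitary mixing, but it assumes two independent frequencies and a constant density, with density variations added as standard perturbations.
In Ref.~\cite{SS1} a neutrino beam was found to be sensitive only to values of the Dirac phase around $\delta=\pi/2$; the opposite sign is reached in Ref.~\cite{CPSS} with priors on the mixing angles.
The recent method of Ref.~\cite{CKKM} needs no oscillation model, but it uses both polarities and treats matter effects to first order.

In this paper we determine the exact limits that CP conservation imposes on the comparison proposed in Ref.~\cite{Giunti}.
Our main result, Eq.~(\ref{main}), holds for any $N$, any mixing and any density profile, symmetric or not, with standard or non-standard interactions in propagation.
It contains only three SBL probabilities and one phase, and a single LBL measurement can violate it.

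In Section~\ref{schemes} we define the schemes and the probabilities.
In Section~\ref{constraints} we derive the basic inequality and we show that it can be saturated.
Sections~\ref{disappearance} and \ref{appearance} contain its consequences for disappearance and appearance experiments.
In Section~\ref{maxima} we extend it to measurements at the oscillation maxima, where no average is needed, and in Section~\ref{Conclusions} we draw our conclusions.

We assume throughout that the evolution of the $N$ states is unitary, that the source and the detector select flavor states, and that the masses form groups.
An upper limit on the phase developed inside the groups is an input of the test, as the prior on the frequencies is in Ref.~\cite{SS1}.
We do not study the statistical sensitivity of specific experiments.

\section{The mixing schemes}
\label{schemes}

The evolution operator in the flavor basis obeys
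\begin{equation}
i\,\frac{\dd S}{\dd x}=H(x)\,S\,,\qquad S(0)=1\,,\qquad H(x)=D+V(x)\,,
\end{equation}
for $0\le x\le L$.
Here $D$ is a constant reference Hamiltonian and $V(x)$ is any piecewise smooth Hermitian matrix.
Unless otherwise stated, $D$ is the vacuum Hamiltonian and $V$ is the matter potential.
One may also include in $D$ the potential at a reference density, in which case the SBL quantities below refer to that density and to the same energy.
By CP conservation we mean that the phases of the flavor states can be chosen so that $D$ and $V(x)$ are real.
Everything that follows applies separately to neutrinos and to antineutrinos.

Let the eigenvalues $d_k$ of $D$ be divided into groups, with projectors $\Pi_j$, and let $\Delta>0$ be the smallest distance between eigenvalues of different groups.
In a 2+2 scheme the groups are the two pairs.
In a 3+$n$ scheme the three light neutrinos form one group and each heavy neutrino forms another.
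The standard scheme is also included, with the groups $\{\nu_1,\nu_2\}$ and $\{\nu_3\}$, to which any number of sterile states can be added.
For a given channel $\nu_\alpha\to\nu_\beta$ we define
\begin{equation}
\Sigma^j_\alpha=\langle\nu_\alpha|\Pi_j|\nu_\alpha\rangle\,,\qquad
c_j=\langle\nu_\beta|\Pi_j|\nu_\alpha\rangle\,,\qquad
w_j^2=\Sigma^j_\alpha\Sigma^j_\beta\,,
\end{equation}
so that $|c_j|\le w_j$.

Transitions between different groups are suppressed by the gap.
Let us bound them with the standard integration by parts (see \cite{BFGY}).
We write $V_d=\sum_j\Pi_jV\Pi_j$ and $V_o=V-V_d$, and we denote by $S_d$ the evolution operator of $D+V_d$.
In the eigenbasis of $D$, let $X_{kl}=(V_o)_{kl}/(d_k-d_l)$ if $k$ and $l$ belong to different groups, and $X_{kl}=0$ otherwise.
Since $[D,X]=V_o$, we have
\begin{equation}
\frac{\dd}{\dd x}\left[S_d^\dagger(1+X)S\right]
=S_d^\dagger\left(X'+iV_dX-iXV\right)S\,.
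\end{equation}
Denoting by $\|\cdot\|$ and $\|\cdot\|_F$ the operator and Frobenius norms, we have $\|X\|\le\|V_o\|_F/\Delta$, the same for $X'$, and $\|V_d\|\le\|V\|$.
Integration then gives
\begin{equation}
\|S-S_d\|\le\eta\equiv\frac1\Delta\left[\|V_o(0)\|_F+\|V_o(L)\|_F
+\int\|\dd V_o\|_F+2\int_0^L\|V\|\,\|V_o\|_F\,\dd x\right],
\label{eta}
\end{equation}
where the first integral is the total variation, jumps included.
If the potential acts only on active flavors, $\|V_o\|_F\le\sqrt3\,\|V\|$ for every $N$.
In the crust of the Earth $\|V\|/\Delta\sim2\times10^{-4}\,(E/\mathrm{GeV})(\mathrm{eV}^2/\Delta m^2)$, where $\Delta m^2$ is the gap.
Moreover, $\eta=0$ in vacuum, and also in uniform matter if the potential is included in $D$.
From now on the probabilities are those given by $S_d$.
The square root of any exact probability, averaged or not, differs from that given by $S_d$ by at most the largest value of $\eta$ in the average.
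All our bounds therefore apply to the exact probabilities after this shift.

We now separate the fast evolution from the slow one, choosing real functions $\omega_j(x)$ and writing
\begin{equation}
D+V_d(x)=\sum_j\omega_j(x)\,\Pi_j+h(x)\,,\qquad
S_d=\sum_je^{-i\Theta_j}\,\Pi_j\widetilde S\,,
\end{equation}
where $\Theta_j=\int_0^L\omega_j\,\dd x$ and $\widetilde S$ is the evolution operator of $h$.
The matrix $h$ commutes with all the $\Pi_j$ and it is real if CP is conserved.
The only information on $h$ that we need is a number $\varphi$ such that
\begin{equation}
2\int_0^L\|h(x)\|\,\dd x\le\varphi\,.
\label{phi}
\end{equation}
If each $\omega_j$ is at the center of the spectrum of its group, one can always take
\begin{equation}
\varphi=\frac{\Delta m^2_{\mathrm{in}}L}{2E}+\int_0^L\left(V_{\max}-V_{\min}\right)\dd x\,,
\end{equation}
where $\Delta m^2_{\mathrm{in}}$ is the largest mass-squared difference inside a group and $V_{\max}$, $V_{\min}$ are the extreme eigenvalues of $V$.
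For a 2+2 scheme in vacuum this is the phase $\varphi$ of Ref.~\cite{Giunti}.

With $a_j=\langle\nu_\beta|\Pi_j\widetilde S|\nu_\alpha\rangle$, the probability of $\nu_\alpha\to\nu_\beta$ transitions is
\begin{equation}
P_{\alpha\beta}=\sum_{j,k}\Gamma_{jk}\,a_ja_k^*\,,\qquad
\Gamma_{jk}=\left\langle e^{-i(\Theta_j-\Theta_k)}\right\rangle .
\label{PGamma}
\end{equation}
The brackets denote the experimental average over the fast phases, if there is one.
As usual, the slow amplitudes $a_j$ are kept fixed in this average.
When the interference between different groups is washed out, $\Gamma_{jk}=\delta_{jk}$ and
\begin{equation}
\PL_{\alpha\beta}=\sum_j|a_j|^2\,,\qquad
\PS{\alpha\beta}=\sum_j|c_j|^2\,,\qquad
\PS{\alpha\alpha}=\sum_j\left(\Sigma^j_\alpha\right)^2 ,
\label{PLS}
\end{equation}
the SBL regime being that in which $\varphi$ is negligible.
From the Cauchy--Schwarz inequality,
\begin{equation}
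\sum_jw_j^2\le W\equiv\sqrt{\PS{\alpha\alpha}\PS{\beta\beta}}\le1\,.
\label{W}
\end{equation}

\section{Constraints from CP conservation}
\label{constraints}

Let $h(x)$ be real and symmetric, of any dimension, with $\int_0^L\|h\|\,\dd x\le\tau$.
Let $u$ and $v$ be real unit vectors with $u\cdot v=\cos\gamma$ and $0\le\gamma\le\pi/2$.
We are going to prove that
\begin{equation}
\arccos\mathrm{Re}\,\langle v|\widetilde S|u\rangle\le\sqrt{\gamma^2+\tau^2}\,.
\label{basic}
\end{equation}
For a complex $h$ the right-hand side would be $\gamma+\tau$.

The case $\tau=0$ is trivial.
For $\tau>0$, choose $m(x)\ge\|h(x)\|$ with $\int_0^Lm\,\dd x=\tau$.
Let $n(x)$ be the real unit vector that moves from $u$ to $v$ along a great circle with speed $|n'|=\gamma m/\tau$.
We write $\widetilde S(x)u=a+ib$, with real vectors $a$ and $b$.
Because $h$ is real, the evolution equation gives $a'=hb$.
The function $f=n\cdot a$ starts from $f(0)=1$ and ends at $f(L)=\mathrm{Re}\,\langle v|\widetilde S|u\rangle$.
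Using $n'\cdot n=0$, its derivative is
\begin{equation}
f'=n'\cdot(a-fn)+(hn)\cdot b\,.
\end{equation}
Normalization implies $|a-fn|^2+|b|^2=1-f^2$.
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
|f'|\le m\left(\frac\gamma\tau\,|a-fn|+|b|\right)
\le m\,\sqrt{1+\frac{\gamma^2}{\tau^2}}\,\sqrt{1-f^2}\,.
\end{equation}
For every $0<\lambda<1$ the derivative of $\arccos(\lambda f)$ is then at most $m\sqrt{1+\gamma^2/\tau^2}$.
Integrating and letting $\lambda\to1$, we obtain Eq.~(\ref{basic}).

Let us now take a real unit vector $y$, with the sign chosen so that $u\cdot y\ge0$, and define two angles in $[0,\pi/2]$ by
\begin{equation}
p=\sin^2\theta_0=(u\cdot y)^2\,,\qquad
\tilde p=\sin^2\theta=|\langle y|\widetilde S|u\rangle|^2\,.
\end{equation}
We use Eq.~(\ref{basic}) twice.
First we take $v$ along $u-(u\cdot y)y$, for which $\gamma=\theta_0$ and, by unitarity, $|\langle v|\widetilde S|u\rangle|\le\cos\theta$.
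Then we take $v=y$, for which $\gamma=\pi/2-\theta_0$.
The results are
\begin{equation}
\theta^2\le\theta_0^2+\tau^2\,,\qquad
\left(\frac\pi2-\theta\right)^2\le\left(\frac\pi2-\theta_0\right)^2+\tau^2\,.
\label{pair}
\end{equation}
(If $u=y$ the first choice is not available, but the first inequality is then obvious.)
In terms of the function
\begin{equation}
\sigma(z)=\sin^2\!\sqrt z\quad(0\le z\le\pi^2/4)\,,\qquad
\sigma(z)=1\quad(z>\pi^2/4)\,,
\end{equation}
Eq.~(\ref{pair}) reads $G(p)\le\tilde p\le F(p)$, with
\begin{equation}
F(p)=\sigma\!\left(\arcsin^2\!\sqrt p+\tau^2\right),\qquad G(p)=1-F(1-p)\,.
\label{FG}
\end{equation}

Both limits can be reached with two states.
Take $u=(1,0)$, $v=(\cos\gamma,\sin\gamma)$ and, in units in which $L=\tau$,
\begin{equation}
h(x)=O(x)\,\sigma_1\,O(x)^T\,,\qquad O(x)=e^{-i\sigma_2\gamma x/\tau}\,,
\label{extremal}
\end{equation}
where $\sigma_1$ and $\sigma_2$ are Pauli matrices.
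This Hamiltonian is real and has unit norm.
The vector $O^T\widetilde Su$ evolves with the constant Hamiltonian $\sigma_1-(\gamma/\tau)\sigma_2$, and $v=O(\tau)u$.
Therefore
\begin{equation}
\langle v|\widetilde S|u\rangle=\cos\sqrt{\gamma^2+\tau^2}\,.
\end{equation}
In two dimensions the unitarity bound used above is an equality.
Applying this construction to the two choices of $v$, with all smaller values of $\tau$ as well, we obtain every $\tilde p$ in $[G(p),F(p)]$.
The Hamiltonian (\ref{extremal}) is less artificial than it may seem.
It has the form $B\cos\vartheta+Q\sin\vartheta$, with constant real matrices $B$, $Q$ and with $\vartheta$ growing from $-\gamma$ to $\gamma$.
For $\gamma<\pi/2$ a change of the variable $x$ turns it into $B+Q\tan\vartheta$, a two-state Hamiltonian in matter of monotonic density.
Rotating solutions of this kind are familiar in the time-optimal control of few-level systems \cite{control}.
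We are not aware of an earlier statement of the bound (\ref{basic}) in arbitrary dimension.

For comparison, let us consider two other sets of assumptions, for $\tau\le\pi/2$.
If nothing is assumed about CP, the Mandelstam--Tamm bound \cite{MT}, which has been applied to neutrinos in Ref.~\cite{BJB}, says that the Fubini--Study angle between $u$ and $\widetilde Su$ is at most $\tau$.
With $p=|\langle y|u\rangle|^2$, the triangle inequality gives $|\theta-\theta_0|\le\tau$, that is
\begin{equation}
F_{\mathrm g}(p)=\sin^2\min\left(\theta_0+\tau,\pi/2\right),\qquad
G_{\mathrm g}(p)=1-F_{\mathrm g}(1-p)\,.
\label{FGg}
\end{equation}
These limits are reached with a constant $h$ proportional to $\sigma_2$.

If instead CP is conserved and the profile is symmetric, $h(L-x)=h(x)$, the matrix $\widetilde S$ is symmetric \cite{AHLO}.
Its real and imaginary parts then commute, and it has a real orthonormal basis of eigenvectors $e_k$, with eigenvalues $e^{-i\lambda_k}$.
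Equation~(\ref{basic}) with $u=v=e_k$ shows that we can take $|\lambda_k|\le\tau$.
The amplitude is $\sum_k(y\cdot e_k)(e_k\cdot u)e^{-i\lambda_k}$.
Let $s_+$ and $-s_-$ be the sums of its positive and negative coefficients, so that $s_+-s_-=\sqrt p$ and $s_++s_-\le1$.
Its real part is at least $s_+\cos\tau-s_-$, and its squared modulus is at most $s_+^2+s_-^2-2s_+s_-\cos2\tau$.
It follows that $G_{\mathrm s}(p)\le\tilde p\le F_{\mathrm s}(p)$, with
\begin{equation}
F_{\mathrm s}(p)=p\cos^2\tau+\sin^2\tau\,,\qquad
G_{\mathrm s}(p)=\left[\sqrt p\,\cos^2\frac\tau2-\sin^2\frac\tau2\right]_+^2 ,
\label{FGs}
\end{equation}
where $[z]_+=\max(z,0)$.
These limits are reached with a constant $h$ and $s_++s_-=1$.
For $F_{\mathrm s}$, put the coefficients $s_+$ and $-s_-$ at the phases $\tau$ and $-\tau$.
For $G_{\mathrm s}$, put $s_+/2$, $-s_-$, $s_+/2$ at the phases $-\tau$, $0$, $\tau$, reducing $\tau$ if the bracket in Eq.~(\ref{FGs}) is negative.

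In order to sum over the groups, we need to know that the upper limits are concave in $p$ and the lower limits are convex.
For Eq.~(\ref{FG}) this follows from
\begin{equation}
\sigma'(z)=\frac{\sin2\sqrt z}{2\sqrt z}
=\prod_{l\ge1}\left(1-\frac{4z}{l^2\pi^2}\right)\qquad(0\le z\le\pi^2/4)\,.
\label{product}
\end{equation}
Indeed, with $z=\arcsin^2\!\sqrt p$,
\begin{equation}
\frac{\dd F}{\dd p}=\frac{\sigma'(z+\tau^2)}{\sigma'(z)}
=\prod_{l\ge1}\left(1-\frac{4\tau^2}{l^2\pi^2-4z}\right)
\end{equation}
as long as $z+\tau^2\le\pi^2/4$.
Each factor is non-negative and non-increasing in $z$.
The derivative reaches zero at $z+\tau^2=\pi^2/4$ and stays zero afterwards.
Hence $F$ is concave and $G$ is convex.
Similarly, $\dd F_{\mathrm g}/\dd p=[\cos2\tau+\sin2\tau\cot2\theta_0]_+$ is non-increasing.
Finally, $F_{\mathrm s}$ is linear, and $G_{\mathrm s}$ is convex because $-\sqrt p$ is convex and $G_{\mathrm s}$ joins zero with vanishing slope.

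Suppose now that $P_0=\sum_rq_rp_r$ and $P=\sum_rq_r\tilde p_r$, where $q_r\ge0$, $\sum_rq_r\le W$ and $G(p_r)\le\tilde p_r\le F(p_r)$.
Since $G(0)=0$, we can add a term with weight $W-\sum_rq_r$ and $p=\tilde p=0$.
Jensen's inequality then gives
\begin{equation}
G(P_0/W)\le P/W\le F(P_0/W)\,,
\label{Jensen}
\end{equation}
and the same holds for the pairs (\ref{FGg}) and (\ref{FGs}).

\section{Long-baseline disappearance experiments}
\label{disappearance}

We apply the results of Section~\ref{constraints} to each group with $w_j\neq0$, taking $\tau=\varphi/2$ and choosing $u$ and $y$ along $\Pi_j|\nu_\alpha\rangle$ and $\Pi_j|\nu_\beta\rangle$.
The sums in Eq.~(\ref{PLS}) have the form required in Eq.~(\ref{Jensen}), with
\begin{equation}
q_j=w_j^2\,,\qquad p_j=|c_j|^2/w_j^2\,,\qquad \tilde p_j=|a_j|^2/w_j^2
\label{ident}
\end{equation}
and with $W$ given in Eq.~(\ref{W}).

For $\beta=\alpha$ we have $p_j=1$ and $W=\PS{\alpha\alpha}$.
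The three pairs of limits coincide, and for $\varphi\le\pi$
\begin{equation}
\PS{\alpha\alpha}\cos^2\frac\varphi2\le\PL_{\alpha\alpha}\le\PS{\alpha\alpha}\,,
\end{equation}
whether or not CP is conserved.
The upper limit, valid for all $\varphi$, extends to any $N$ and to matter the property found in Refs.~\cite{BGG,Giunti} that the LBL disappearance is never smaller than the average SBL disappearance.
Thus this comparison carries no information on CP violation, but it provides a check of the assumed value of $\varphi$.

\section{Long-baseline appearance experiments}
\label{appearance}

Let us first notice that a change of sign of $\PL_{\alpha\beta}-\PS{\alpha\beta}$ is not a signal of CP violation if a group contains three states.
Consider in vacuum three light neutrinos with phases $0$, $\varphi/2$, $\varphi$ and one heavy neutrino, with the real mixings $U_{\alpha k}=\frac12(1,1,1,1)$ and $U_{\beta k}=\frac12(1,-1,1,-1)$.
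Then $\PS{\alpha\beta}=1/8$ and $\PL_{\alpha\beta}=[1+(2\cos\frac\varphi2-1)^2]/16$, and the difference changes sign at $\varphi=\pi$.

The general criterion follows from Eqs.~(\ref{Jensen}) and (\ref{ident}).
Let us define two angles in $[0,\pi/2]$ by
\begin{equation}
\sin^2\theta_{\mathrm S}=\frac{\PS{\alpha\beta}}{\sqrt{\PS{\alpha\alpha}\PS{\beta\beta}}}\,,\qquad
\sin^2\theta_{\mathrm L}=\frac{\PL_{\alpha\beta}}{\sqrt{\PS{\alpha\alpha}\PS{\beta\beta}}}\,.
\end{equation}
\emph{If CP is conserved, then for any number of neutrinos and any density profile}
\begin{equation}
\theta_{\mathrm L}^2\le\theta_{\mathrm S}^2+\frac{\varphi^2}{4}
\qquad\mbox{\emph{and}}\qquad
\left(\frac\pi2-\theta_{\mathrm L}\right)^2\le\left(\frac\pi2-\theta_{\mathrm S}\right)^2+\frac{\varphi^2}{4}\,.
\label{main}
\end{equation}
Without CP conservation one has only
\begin{equation}
|\theta_{\mathrm L}-\theta_{\mathrm S}|\le\varphi/2\,.
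\label{general}
\end{equation}
If CP is conserved, the profile is symmetric and $\varphi\le\pi$, Eq.~(\ref{FGs}) gives the stronger bounds
\begin{equation}
\cos\theta_{\mathrm L}\ge\cos\theta_{\mathrm S}\cos\frac\varphi2\,,\qquad
\sin\theta_{\mathrm L}\ge\sin\theta_{\mathrm S}\cos^2\frac\varphi4-\sin^2\frac\varphi4\,.
\label{symmetric}
\end{equation}
The difference between Eqs.~(\ref{main}) and (\ref{symmetric}) measures how much an asymmetric profile can imitate CP violation.
For small $\theta_{\mathrm S}$ and $\varphi$, the largest possible decrease of the angle is about $\varphi^2/16$ for a symmetric profile and $\varphi^2/4\pi$ for an arbitrary one, to be compared with $\varphi/2$ in the presence of CP violation (in all cases as long as $\theta_{\mathrm L}>0$).

These bounds cannot be improved as relations between $\theta_{\mathrm S}$, $\theta_{\mathrm L}$ and $\varphi$.
To see this, take two groups with the same slow Hamiltonian and the orthonormal flavor states
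\begin{equation}
|\nu_\alpha\rangle=\frac{1}{\sqrt2}\,(u,u)\,,\qquad
|\nu_\beta\rangle=\frac{1}{\sqrt2}\,(y,-y)\,.
\label{model}
\end{equation}
Then $W=1/2$, $\theta_{\mathrm S}=\theta_0$ and $\theta_{\mathrm L}=\theta$.
The examples in Section~\ref{constraints} show that every point allowed by Eq.~(\ref{main}) is realized by a CP-conserving 2+2 scheme with a suitable real potential.
They also show that the limits (\ref{general}) and (\ref{symmetric}) are reached in vacuum.

If the quantities $\Sigma^j_\alpha$, $\Sigma^j_\beta$ and $c_j$ are known separately, one can omit Jensen's inequality and use
\begin{equation}
\sum_jw_j^2\,G(p_j)\le\PL_{\alpha\beta}\le\sum_jw_j^2\,F(p_j)\,.
\label{groupwise}
\end{equation}
This is the exact range allowed by CP conservation when every group has at least two states, because $h$ can be chosen independently in each group.
A group that does not evolve, such as a single heavy neutrino, contributes just $|c_j|^2$.
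The 2+2 bounds $A_{\alpha\beta}/4\le\PL_{\alpha\beta}\le A_{\alpha\beta}/4+\Sigma_\alpha\Sigma_\beta$ of Refs.~\cite{BGG,Giunti}, where $A_{\alpha\beta}=4|c_j|^2$, are recovered by freezing the solar pair and replacing $G$ by 0 and $F$ by 1 for the atmospheric pair.

The test does not require a good energy resolution.
Equation~(\ref{product}) shows that $\sigma$ is concave, so that $F$ is concave and $G$ is convex also as functions of $\varphi^2$.
The vacuum projectors do not depend on the energy.
Therefore Eq.~(\ref{main}) remains true for the probability averaged over any distribution of energies, trajectories and profiles, with $\varphi^2$ replaced by its mean value.
Furthermore, since $0\le\sigma'\le1$, Eq.~(\ref{main}) has the simple consequence
\begin{equation}
\left|\PL_{\alpha\beta}-\PS{\alpha\beta}\right|\le\frac{W\varphi^2}{4}\,.
\label{simple}
\end{equation}

Let us show that CP violation does lead outside these limits.
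With $g_j=\int_0^L\langle\nu_\beta|\Pi_jh|\nu_\alpha\rangle\,\dd x$, the integral form of the evolution equation gives $|a_j-c_j|\le w_j\tau$ and $|a_j-c_j+ig_j|\le w_j\tau^2/2$.
Hence, without any assumption on CP,
\begin{equation}
\left|\PL_{\alpha\beta}-\PS{\alpha\beta}-\Lambda\right|\le\frac{W\varphi^2}{2}\,,\qquad
\Lambda=2\sum_j\mathrm{Im}\left(c_j^*g_j\right).
\end{equation}
The bound (\ref{simple}) is violated whenever $|\Lambda|>3W\varphi^2/4$.
Since $\Lambda$ is of first order in $h$, this happens for small enough $\varphi$ in every scheme with a non-vanishing linear term.
For 2+2 schemes in vacuum $\Lambda$ is proportional to the sine of the phase $\xi$ of Ref.~\cite{Giunti}.
For three neutrinos in the $\nu_\mu\to\nu_e$ channel, the standard matter potential adds to $g_j$ a real multiple of $c_j$, and for any profile
\begin{equation}
\Lambda=-J\,\frac{\Delta m^2_{21}L}{E}\,,\qquad
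J=\mathrm{Im}\left(U_{e1}U_{\mu2}U_{e2}^*U_{\mu1}^*\right).
\end{equation}
In this case the role of the SBL oscillations is played by the atmospheric ones.
However, the ratio $\Delta m^2_{\mathrm{atm}}/\Delta m^2_{\mathrm{sun}}$ is not large enough to average them completely while $\varphi$ is negligible.
We therefore turn to a form of the test that needs neither this average nor an SBL measurement.

\section{Experiments at the oscillation maxima}
\label{maxima}

Let us return to Eq.~(\ref{PGamma}) and assume only that the matrix $\Gamma$ is real.
This is so at the maxima of the oscillations between two groups, where $\Theta_2-\Theta_1$ is an odd multiple of $\pi$ and $\Gamma_{12}=-1$.
It remains so if the fast phase is smeared symmetrically around such a value, and if there are any number of further groups whose phases are averaged.

Since $\Gamma$ is positive semidefinite with unit diagonal, we can write $\Gamma_{jk}=\sum_rt_{rj}t_{rk}$, with real $t_{rj}$ and $\sum_rt_{rj}^2=1$.
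Defining $y_r=\sum_jt_{rj}\Pi_j|\nu_\beta\rangle$, we have
\begin{equation}
P_{\alpha\beta}=\sum_r|\langle y_r|\widetilde S|\nu_\alpha\rangle|^2\,,\qquad
\sum_r|y_r|^2=\sum_j\Sigma^j_\beta=1\,.
\end{equation}
If CP is conserved the vectors $y_r$ are real.
Then Eq.~(\ref{Jensen}) applies with $q_r=|y_r|^2$, $W=1$ and $P_0=\sum_{j,k}\Gamma_{jk}c_jc_k$.

Consider now several measurements $P_n=\sin^2\theta_n$ of the same channel, with phases bounded by $\varphi_n$ and with the same projectors and the same $\Gamma$.
If $D$ is the vacuum Hamiltonian, they may have different energies, baselines and profiles.
They share the unknown number $P_0=\sin^2\theta_0$, and each of them satisfies Eq.~(\ref{pair}) with $\tau=\varphi_n/2$.
This gives lower bounds on both $\theta_0$ and $\pi/2-\theta_0$.
Adding them, we find that \emph{CP conservation requires, for all $n$ and $m$,}
\begin{equation}
\sqrt{\left[\theta_n^2-\frac{\varphi_n^2}{4}\right]_+}
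+\sqrt{\left[\left(\frac\pi2-\theta_m\right)^2-\frac{\varphi_m^2}{4}\right]_+}\le\frac\pi2\,.
\label{twomax}
\end{equation}
At the maxima ($\Gamma_{12}=-1$) this condition is also sufficient, if the potentials are restricted only by Eq.~(\ref{phi}).
Indeed, if it holds, the largest value over $n$ of the first square root is an angle $\theta_0$ for which all the $\theta_n$ satisfy Eq.~(\ref{pair}).
In the scheme (\ref{model}) the probability at a maximum is $|a_1-a_2|^2=|\langle y|\widetilde S|u\rangle|^2$, and each $P_n$ is reproduced by a real Hamiltonian of the form (\ref{extremal}).

The comparison of the first two maxima is due to Schwetz and Segarra \cite{SS1}.
They observed that, in an approximate two-frequency description, T conservation does not allow the second maximum to be lower than the first.
Equation~(\ref{twomax}) gives the exact threshold for any number of states and any profile.
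It also limits the height of the second maximum from above, because it uses the normalization of the flavor states, which is left free in Ref.~\cite{SS1}.

As an illustration, let us consider $\nu_\mu\to\nu_e$ transitions of three neutrinos in vacuum, with $\omega_1=(m_1^2+m_2^2)/4E$ and $\omega_2=m_3^2/2E$.
With $z_k=U_{ek}U_{\mu k}^*$, the amplitude at a maximum is $z_1e^{i\varphi/2}+z_2e^{-i\varphi/2}-z_3$, up to a phase.
Using $z_1+z_2+z_3=0$, we obtain exactly
\begin{equation}
P_{\mu e}=|z_3|^2\left(1+\cos\frac\varphi2\right)^2+|z_1-z_2|^2\sin^2\frac\varphi2
-4J\sin\frac\varphi2\left(1+\cos\frac\varphi2\right).
\label{P3}
\end{equation}
We take $|U_{ek}|^2=(0.680,\,0.298,\,0.022)$, $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$.
Then $|U_{\mu k}|^2=(1-|U_{ek}|^2)/2$, and $|z_3|^2=0.01076$, $|z_1-z_2|^2=0.4160$, $J=\pm0.03338$.
For a ratio $0.03$ of the two mass-squared differences, the first two maxima have $\varphi_1=0.03\,\pi$ and $\varphi_2=0.09\,\pi$.
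Equations~(\ref{twomax}) and (\ref{P3}) give
\begin{equation}
\begin{array}{c|c|c|c}
\delta & \quad P_1\quad & \quad\mbox{$P_2$ allowed by CP conservation}\quad & \quad P_2\quad\\ \hline
+\pi/2\; & 0.0313 & 0.0268\le P_2\le0.0510 & 0.0134\\
-\pi/2\; & 0.0565 & 0.0510\le P_2\le0.0760 & 0.0883
\end{array}
\end{equation}
For both signs, the pair $(P_1,P_2)$ cannot be reproduced by any CP-conserving scheme of the class considered with these values of $\varphi_1$ and $\varphi_2$.
For $\delta=+\pi/2$ this is still true if both phases are allowed to be twice as large, the lower limit becoming $0.0151$.
In matter the margin depends on the values of $\varphi_n$ and $\eta$ that one is willing to allow, and it decreases when they grow.

\section{Conclusions}
\label{Conclusions}

We have shown that, if CP is conserved, the angle that describes an average short-baseline probability and the phase developed inside the groups of masses add at most in quadrature, whereas with CP violation they can add linearly.
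The resulting bounds (\ref{main}) turn the comparison proposed in Ref.~\cite{Giunti} into a test that needs one long-baseline measurement and one beam polarity.
They hold for any number of neutrinos and any density profile, with the explicit correction (\ref{eta}) for a finite gap, and they are optimal.
We have also obtained the optimal bounds (\ref{symmetric}) for symmetric profiles and the condition (\ref{twomax}) for measurements at different oscillation maxima.
With respect to the tests of Refs.~\cite{SS1,SS2,CPSS}, these results remove the restrictions to two frequencies, to a nearly constant density and to a common energy, and they use no information on the mixing angles.

The price is the assumption of normalized flavor states and of an upper limit on $\varphi$, which should be taken from the survival probabilities and from the limits on non-standard interactions.
A violation of our inequalities would establish CP violation under these assumptions, without telling if its origin is in the mixing matrix or in the interactions.
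The statistical significance that can be reached at a given facility requires a separate study.

\begin{thebibliography}{99}

\bibitem{NuFit}
I. Esteban, M.~C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J.~P. Pinheiro and T. Schwetz, JHEP \textbf{12}, 216 (2024), arXiv:2410.05380.

\bibitem{Giunti}
C. Giunti, \emph{Four-Neutrino Mixing and Long-Baseline Experiments}, hep-ph/9912211.

\bibitem{MSTV}
M. Maltoni, T. Schwetz, M.~A. T\'ortola and J.~W.~F. Valle, Nucl. Phys. B \textbf{643}, 321 (2002), hep-ph/0207157.

\bibitem{FGLY}
E. Fernandez-Martinez, M.~B. Gavela, J. Lopez-Pavon and O. Yasuda, Phys. Lett. B \textbf{649}, 427 (2007), hep-ph/0703098.

\bibitem{KP}
N. Klop and A. Palazzo, Phys. Rev. D \textbf{91}, 073017 (2015), arXiv:1412.7524.

\bibitem{subGeV}
O.~L.~G. Peres and A.~Yu. Smirnov, hep-ph/0309312;
A. Ioannisian, S. Pokorski, J. Rosiek and M. Ryczkowski, arXiv:2005.07719.

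\bibitem{SS1}
T. Schwetz and A. Segarra, Phys. Rev. Lett. \textbf{128}, 091801 (2022), arXiv:2106.16099, including the supplementary material.

\bibitem{SS2}
T. Schwetz and A. Segarra, \emph{On T violation in non-standard neutrino oscillation scenarios}, arXiv:2112.08801.

\bibitem{CPSS}
S.~S. Chatterjee, S. Patra, T. Schwetz and K. Sharma, JHEP \textbf{12}, 200 (2024), arXiv:2408.06419; JHEP \textbf{11}, 112 (2025), arXiv:2508.04766; arXiv:2608.15960.

\bibitem{CKKM}
T. Cheng, K.~J. Kelly, M. Knobbe and P.~A.~N. Machado, \emph{Model-Independent Determination of Intrinsic Leptonic CP Violation}, arXiv:2610.37744.

\bibitem{BFGY}
D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum \textbf{6}, 737 (2022), arXiv:2111.08961.

\bibitem{control}
U. Boscain, G. Charlot, J.-P. Gauthier, S. Gu\'erin and H.-R. Jauslin, J. Math. Phys. \textbf{43}, 2107 (2002);
U. Boscain, T. Chambrion and J.-P. Gauthier, math/0204233.

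\bibitem{MT}
L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945);
J. Anandan and Y. Aharonov, Phys. Rev. Lett. \textbf{65}, 1697 (1990).

\bibitem{BJB}
S. Bouri, A.~K. Jha and S. Banerjee, arXiv:2405.13114.

\bibitem{AHLO}
E.~K. Akhmedov, P. Huber, M. Lindner and T. Ohlsson, Nucl. Phys. B \textbf{608}, 394 (2001), hep-ph/0105029.

\bibitem{BGG}
S.~M. Bilenky, C. Giunti and W. Grimus, Phys. Rev. D \textbf{57}, 1920 (1998), hep-ph/9710209.

\end{thebibliography}
\end{document}
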